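\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Ve}{Vec}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\HB}{H}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Cb}{\overline{C}}

\begin{document}

\title{The Bracket Width of Lie Algebras of Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

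\begin{abstract}
The \emph{bracket width} of a Lie algebra $\g$ is the least $w$ such that
every element of $[\g,\g]$ is a sum of $w$ brackets. We show that the
simple Lie algebra of vector fields on a smooth affine variety in
characteristic zero has bracket width at most two, whatever the dimension
of the variety. In fact there are two vector fields $\xi,\eta$ such that
every vector field has the form $[\xi,\alpha]+[\eta,\beta]$. The same
bound on the width holds for the Lie algebras of exact volume preserving,
Hamiltonian and contact vector fields. Finally, we show that the bound is
attained by every non-rational smooth affine curve over an uncountable
algebraically closed field. This determines the width for all curves over
such a field.
\end{abstract}

\subjclass[2020]{17B66, 17B65, 14R99, 14H30}
\keywords{Bracket width, simple Lie algebra, vector field, affine variety,
jet, ramification divisor}

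\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let
$X$ be a smooth irreducible affine $k$-variety of positive dimension. The
Lie algebra $\Ve(X)$ of algebraic vector fields on $X$ is simple
\cite{Jo}, \cite[Proposition 1]{Si}, so each of its elements is a sum of
brackets. This paper is concerned with the number of brackets that are
needed. The \emph{bracket width} of a Lie algebra $\g$, or \emph{width}
for short, is the least $w\le\infty$ such that every element of $[\g,\g]$
is a sum of at most $w$ brackets.

A finite-dimensional simple Lie algebra over any field of characteristic
zero has width at most two, by a theorem of Bergman and Nahlus \cite{BN}.
Gordeev, Kunyavski\u{\i} and Plotkin \cite[Section 6]{GKP} asked how large
the width of an infinite-dimensional simple Lie algebra can be, and
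pointed to the algebras $\Ve(X)$ as a class to be examined. Dubouloz,
Kunyavski\u{\i} and Regeta then found in this class the first simple Lie
algebras of width greater than one. Their examples come from non-rational
curves with trivial tangent bundle and a single place at infinity
\cite[Theorem A]{DKR}. They also showed that the width is one if $X$ has
$\Aff^1$ or $\mathbb{G}_m$ as a direct factor. This leaves two questions.

\smallskip
(i) How large can the width of $\Ve(X)$ be? Is it bounded independently
of $X$?

\smallskip
(ii) What is the width of $\Ve(C)$ for an arbitrary smooth affine curve
$C$?

\smallskip
The closest earlier result known to us is due to Makedonskyi and Regeta
\cite{MR} and concerns curves. They proved that the width of $\Ve(C)$ is
at most three if $C$ has trivial tangent bundle, at most two if $C$ is a
plane curve, and one if $C$ is rational. Our main theorem answers (i) in
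every dimension.

\begin{theorem} \textup{(Corollary~\ref{cor.vec})}
\label{thm0.1}
For every smooth irreducible affine variety $X$ there are
$\xi,\eta\in\Ve(X)$ such that
\[ \Ve(X)=[\xi,\Ve(X)]+[\eta,\Ve(X)]. \]
In particular, $\Ve(X)$ has width at most two.
\end{theorem}

The algebras $\Ve(X)$ are global versions of the first of Cartan's four
series of infinite-dimensional Lie algebras. The global versions of the
other three series satisfy the same bound.

\begin{theorem} \textup{(Corollary~\ref{cor.cartan})}
\label{thm0.2}
Let $X$ be a smooth irreducible affine variety. Each of the following Lie
algebras has width at most two:
\begin{enumerate}
\item the exact volume preserving vector fields, if $\dim X\ge2$ and $X$
carries a volume form;
\item the Hamiltonian vector fields, and also their derived algebra, if
$X$ is symplectic;
\item the contact vector fields, if $X$ carries a contact structure.
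\end{enumerate}
\end{theorem}

For comparison, \cite[Theorem B(i)]{DKR} gives the bound two for a simple
Lie algebra of Hamiltonian vector fields on the affine quadric surface.
The word ``Hamiltonian'' in Theorem~\ref{thm0.2} cannot be replaced by
``symplectic''. Indeed, the Lie algebra of all vector fields preserving a
symplectic form on an affine surface can have arbitrarily large width; see
Example~\ref{ex.large}.

Next we turn to question (ii).

\begin{theorem} \textup{(Theorem~\ref{thm.curves})}
\label{thm0.3}
Let $C$ be a smooth irreducible affine curve. Assume that $k$ is
uncountable, or that $C$ has a single place at infinity. Then $\Ve(C)$ has
width one if $C$ is rational, and width two otherwise.
\end{theorem}

The rational case is the result of \cite{MR} mentioned above. We do not
know whether the assumption in Theorem~\ref{thm0.3} can be removed. Nor do
we determine which of the values one and two is taken by a given variety
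of dimension at least two.

We end the introduction with a few words on the proofs. If a Lie algebra
$\g$ is generated by $\xi$ and $\eta$, then
$[\g,\g]=[\xi,\g]+[\eta,\g]$; this is the mechanism behind the theorem of
\cite{BN}. For vector fields much less than generation is needed. It is
enough that the iterated brackets of $\xi$ and $\eta$ realize all jets of
a fixed finite order at every point of $X$ (Lemma~\ref{lem.transfer}).
This strengthens the condition that $\xi$ and $\eta$ have no common
invariant proper subvariety, and it holds for a general pair
(Proposition~\ref{prop.generic}). Both steps have precedents in
differential geometry. Lobry \cite{Lo} proved that a generic pair of
smooth vector fields is bracket generating, and Gromov
\cite[Section 2.3.8]{Gr} solved generic underdetermined linear
differential equations by purely algebraic means. We give direct proofs of
what we need. The lower bound for curves comes from a different source. A
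bracket on $C$ determines a map to $\PP^1$ which ramifies at the zeros of
the bracket, and in positive genus there are too few such maps.

\section{Potentials}
\label{sec1}

In Sections~\ref{sec1}--\ref{sec3}, $X$ is a smooth irreducible affine
variety of dimension $n\ge1$ and $\cO=\cO(X)$. Points are closed points,
and $\fm_x\subset\cO$ is the maximal ideal of $x\in X$. A Lie subalgebra
$\g\subseteq\Ve(X)$ is \emph{transitive} if the evaluation map
$\g\to T_xX$ is surjective for every $x\in X$.

The Lie algebras of Theorem~\ref{thm0.2} are in general not
$\cO$-submodules of $\Ve(X)$. However, each of them is parametrized by the
sections of a vector bundle, and we begin by making this precise.

Let $E$ be a finitely generated projective $\cO$-module. A \emph{chart}
for $E$ consists of an affine open set $U\subseteq X$, functions
$x_1,\dots,x_n\in\cO(U)$ whose differentials form a basis of $\Omega^1_U$,
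and a basis of $E|_U$. We write $\partial_1,\dots,\partial_n$ for the
vector fields dual to the $dx_j$, and $s^l\in\cO(U)$ for the components of
$s\in E$. A \emph{differential operator of order at most $r$} on the chart
is a map $E\to\cO(U)$ of the form
\[ s\longmapsto\sum_l\sum_{|\alpha|\le r}f_{\alpha,l}\,\partial^\alpha s^l,
\qquad f_{\alpha,l}\in\cO(U). \]

\begin{definition}
\label{def.potential}
Let $\g\subseteq\Ve(X)$ be a Lie subalgebra. A \emph{potential} for $\g$
consists of a finitely generated projective $\cO$-module $E$, a surjective
$k$-linear map $\rho\colon E\to\g$, and a $k$-bilinear map
$E\times E\to E$, written $(s,t)\mapsto L_st$, with the following
properties.
\begin{enumerate}
\item[(a)] $\rho(L_st)=[\rho(s),\rho(t)]$ for all $s,t\in E$.
\item[(b)] There are an integer $r\ge1$ and a covering of $X$ by charts,
on each of which
\[ \rho(s)=\sum_jA_j(s)\,\partial_j,\qquad
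(L_st)^l=\sum_jA_j(s)\,\partial_jt^l+\sum_mB_{lm}(s)\,t^m \]
for some differential operators $A_j$ and $B_{lm}$ of order at most $r-1$.
\end{enumerate}
\end{definition}

Condition (b) implies the Leibniz rule
\begin{equation}
\label{e.leibniz}
L_s(ft)=\rho(s)(f)\,t+f\,L_st\qquad(f\in\cO,\ s,t\in E).
\end{equation}

In each of the examples below, $\rho$ is a differential operator and $L_s$
is the Lie derivative $\mathcal{L}_{\rho(s)}$ along $\rho(s)$. In a chart,
$\mathcal{L}_\zeta$ is differentiation of the components along $\zeta$,
plus a matrix whose entries are first order differential operators in
$\zeta$. Hence (b) holds, and only (a) and transitivity need to be
checked.

\begin{example}
\label{ex.W}
The algebra $\g=\Ve(X)$ is transitive, and $E=\Ve(X)$ with
$\rho=\operatorname{id}$ and $L_st=[s,t]$ is a potential for it.
\end{example}

\begin{example}
\label{ex.S}
Let $n\ge2$ and let $\omega$ be a nowhere vanishing $n$-form. A vector
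field $\zeta$ is \emph{exact volume preserving} if the contraction
$i_\zeta\omega$ is exact. Let $E=\Omega^{n-2}(X)$ and define $\rho$ by
$i_{\rho(s)}\omega=ds$. For $\zeta=\rho(s)$ we have
$\mathcal{L}_\zeta\omega=0$, and therefore
\[ i_{[\zeta,\rho(t)]}\omega=\mathcal{L}_\zeta(i_{\rho(t)}\omega)
=d(\mathcal{L}_\zeta t). \]
So the exact volume preserving fields form a Lie algebra and (a) holds.
This algebra is transitive, because the value of $ds$ at a given point can
be any $(n-1)$-covector.
\end{example}

\begin{example}
\label{ex.H}
Let $X$ be symplectic, with Poisson bracket $\{\ ,\ \}$, and put
$H_f=\{f,-\}$ for $f\in\cO$. The fields $H_f$ form a transitive Lie
algebra $\Ham(X)$. Since $[H_f,H_g]=H_{\{f,g\}}$, the module $E=\cO$ with
$\rho(f)=H_f$ is a potential for it.

For the derived algebra we take $E=\Omega^1(X)$. Contracting $ds$ with the
Poisson bivector defines a first order operator $\delta\colon E\to\cO$
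with $\delta(f\,dg)=\{f,g\}$. Put $\rho(s)=H_{\delta(s)}$. The image of
$\rho$ is $[\Ham(X),\Ham(X)]$. Hamiltonian fields preserve the Poisson
bivector, so their Lie derivatives commute with $\delta$, and (a) follows.
To check transitivity at $x$, choose $f,g\in\fm_x$ with $\{f,g\}(x)=1$.
For $u\in\fm_x$ the differential of $\{uf,g\}$ at $x$ is
\[ du+\{u,g\}(x)\,df. \]
Taking $u=f$ gives $2\,df$. Hence these differentials span $T_x^*X$, and
the corresponding Hamiltonian fields span $T_xX$.
\end{example}

\begin{example}
\label{ex.K}
Let $\mathcal{D}\subset T_X$ be a contact distribution, let $\g$ be the
Lie algebra of vector fields preserving it, and let $E$ be the module of
sections of the line bundle $T_X/\mathcal{D}$. We recall the standard
description of $\g$. Let $\theta$ be a local contact form, with Reeb field
$R$. For each function $f$ there is a unique local contact field $\zeta$
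with $\theta(\zeta)=f$. It is $\zeta=fR+\zeta'$, where $\zeta'$ is the
section of $\mathcal{D}$ with
$(i_{\zeta'}d\theta)|_{\mathcal{D}}=-df|_{\mathcal{D}}$. Thus the
projection $\g\to E$ is bijective, its inverse $\rho$ is a first order
differential operator, and $\g$ is transitive. The adjoint action of $\g$
on $T_X$ descends to $T_X/\mathcal{D}$ and the projection is equivariant,
which gives (a).
\end{example}

\section{General pairs of vector fields}
\label{sec2}

Throughout this section $\g\subseteq\Ve(X)$ is a transitive Lie algebra
with a potential $(E,\rho,L)$, and $r$ is as in
Definition~\ref{def.potential}(b). For $x\in X$ let
\[ J_x=E/\fm_x^{r+1}E \]
be the space of $r$-jets at $x$. Its dimension $q$ does not depend on $x$.

We will use the following standard facts about principal parts; see
\cite[Sections 16.7 and 16.8]{EGA}. There are a finitely generated
projective $\cO$-module $J$ and a $k$-linear map $\jmath\colon E\to J$
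such that the fiber of $J$ at $x$ is $J_x$, and the value of $\jmath(s)$
at $x$ is the class of $s$. Moreover, every differential operator of order
at most $r$ on a chart $U$ is the composite of $\jmath$ with an
$\cO$-linear map $J\to\cO(U)$.

Our first lemma says that the jets of widely spaced derivatives along a
non-vanishing vector field can be prescribed independently.

\begin{lemma}
\label{lem.jets}
Let $a\in E$ and let $x$ be a point at which $\rho(a)$ does not vanish.
For every $N\ge1$ the linear map
\[ \Phi\colon E\longrightarrow J_x^{\,N},\qquad
b\longmapsto\bigl(L_a^{(r+1)i}b\bigr)_{0\le i<N} \]
is surjective, and it vanishes on $\fm_x^{(r+1)N}E$.
\end{lemma}

\begin{proof}
Write $\fm=\fm_x$, $\xi=\rho(a)$ and $L=L_a$. By \eqref{e.leibniz} we have
$L(\fm^jE)\subseteq\fm^{j-1}E$ for $j\ge1$. This proves the second
assertion.

Choose $t_1,\dots,t_n\in\fm$ whose classes form a basis of $\fm/\fm^2$,
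with $\xi(t_1)(x)=1$ and $\xi(t_j)(x)=0$ for $j>1$. Then
\[ \bigoplus_{j\ge0}\fm^jE/\fm^{j+1}E=k[t_1,\dots,t_n]\otimes_kE/\fm E, \]
and by \eqref{e.leibniz} the map of degree $-1$ induced by $L$ on this
space is $\partial/\partial t_1\otimes1$. For $e\ge0$ consider the
operator $T_e(s)=L^e(t_1^es)$. It preserves the $\fm$-adic filtration. On
the associated graded space it multiplies
$t_1^{\alpha_1}\cdots t_n^{\alpha_n}\otimes v$ by
$(\alpha_1+e)!/\alpha_1!$, which is nonzero in characteristic zero. Hence
$T_e$ induces a bijection of $J_x$.

Now fix $i$ with $0\le i<N$, put $e=(r+1)i$, and take $b=t_1^es$. For
$i'<i$ we have $L^{(r+1)i'}b\in\fm^{r+1}E$, so the components of $\Phi(b)$
of index less than $i$ vanish. The component of index $i$ is $T_e(s)$,
which can be any element of $J_x$. As this holds for each $i$, the map
$\Phi$ is surjective.
\end{proof}

\begin{proposition}
\label{prop.generic}
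Let $N=q+n$. There are $a,b\in E$ such that the $2N$ elements
\begin{equation}
\label{e.list}
L_a^{(r+1)i}b,\qquad L_b^{(r+1)i}a\qquad(0\le i<N)
\end{equation}
span $J_x$ for every $x\in X$.
\end{proposition}

\begin{proof}
Put $M=(r+1)N$. Fix finite sets of generators for the $k$-algebra $\cO$
and for the $\cO$-module $E$. Let $W\subseteq E$ be the span of the
products of a module generator with a monomial of degree less than $M$ in
the algebra generators. Then $W$ is finite-dimensional and maps onto
$E/\fm_x^ME$ for every $x$.

The elements \eqref{e.list} depend polynomially on $(a,b)\in W\times W$,
so their jets are sections of the pullback of $J$ to $X\times W\times W$.
Let $Z$ be the closed subset on which these sections fail to span. We
claim that for each $x$ the fiber $Z_x\subseteq W\times W$ has codimension
at least $n+1$. To see this we cover $Z_x$ by three pieces.

First consider the pairs for which $\rho(a)$ and $\rho(b)$ both vanish at
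$x$. The map $s\mapsto\rho(s)(x)$ from $E$ to $T_xX$ is surjective by
transitivity, and it vanishes on $\fm_x^rE$ by
Definition~\ref{def.potential}(b). So its restriction to $W$ is
surjective, and these pairs form a subspace of codimension $2n\ge n+1$.

Next fix $a\in W$ with $\rho(a)(x)\ne0$. By Lemma~\ref{lem.jets} the
linear map $\Phi$ takes $W$ onto $J_x^{\,N}$. The $N$-tuples which do not
span $J_x$ are the $q\times N$ matrices of rank less than $q$, and they
form a subvariety of codimension $N-q+1=n+1$. So the set of $b\in W$ with
$(a,b)\in Z_x$ has codimension at least $n+1$ in $W$. Letting $a$ vary, we
obtain the required bound for the part of $Z_x$ where $\rho(a)(x)\ne0$.
The part where $\rho(b)(x)\neq0$ is treated in the same way, and the claim
follows.

Therefore $\dim Z\le n+2\dim W-(n+1)<\dim(W\times W)$. Any pair $(a,b)$
outside the projection of $Z$ has the required property.
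\end{proof}

\section{The upper bound}
\label{sec3}

The next lemma shows that an $\cO$-linear relation between jets may be
moved from the first argument of a bracket to the second.

\begin{lemma}
\label{lem.transfer}
Keep the notation of Section~\ref{sec2}. Suppose that $s_1,\dots,s_p\in E$
span $J_x$ for every $x\in X$. Then
\[ [\g,\g]=\sum_{i=1}^p\,[\rho(s_i),\g]. \]
\end{lemma}

\begin{proof}
By Nakayama's lemma the elements $\jmath(s_i)$ generate the $\cO$-module
$J$. Given $s\in E$, write $\jmath(s)=\sum_ic_i\,\jmath(s_i)$ with
$c_i\in\cO$. Then $P(s)=\sum_ic_iP(s_i)$ for every differential operator
$P$ of order at most $r$ on any chart. We apply this, on a chart as in
Definition~\ref{def.potential}(b), to the operators $A_j$, $B_{lm}$ and
$\partial_j\circ A_j$. This gives
\begin{gather}
A_j(s)=\sum_ic_iA_j(s_i),\qquad B_{lm}(s)=\sum_ic_iB_{lm}(s_i),
\label{e.first}\\
\partial_j\bigl(A_j(s)\bigr)=\sum_ic_i\,\partial_j\bigl(A_j(s_i)\bigr).
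\label{e.second}
\end{gather}
By \eqref{e.first} we have $L_st=\sum_ic_iL_{s_i}t$ for all $t\in E$. Now
apply $\partial_j$ to the first equation of \eqref{e.first} and subtract
\eqref{e.second}. The result is $\sum_iA_j(s_i)\,\partial_jc_i=0$. Summing
over $j$, we find that
\[ \sum_i\rho(s_i)(c_i)=0. \]
Both conclusions hold on every chart of the covering, hence on $X$. The
Leibniz rule \eqref{e.leibniz} now yields
\[ \sum_iL_{s_i}(c_it)=\Bigl(\sum_i\rho(s_i)(c_i)\Bigr)t
+\sum_ic_iL_{s_i}t=L_st. \]
Applying $\rho$ and using Definition~\ref{def.potential}(a), we obtain
\[ [\rho(s),\rho(t)]=\sum_i\,[\rho(s_i),\rho(c_it)]. \]
Since $\rho$ is surjective, the lemma follows.
\end{proof}

We can now prove the general form of our main result.

\begin{theorem}
\label{thm.main}
Let $\g\subseteq\Ve(X)$ be a transitive Lie subalgebra which has a
potential. Then there are $\xi,\eta\in\g$ such that
\[ [\g,\g]=[\xi,\g]+[\eta,\g]. \]
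In particular, $\g$ has width at most two.
\end{theorem}

\begin{proof}
Choose $a,b$ as in Proposition~\ref{prop.generic}, and put $\xi=\rho(a)$,
$\eta=\rho(b)$ and $V=[\xi,\g]+[\eta,\g]$. The subspace
\[ \mathfrak{h}=\{\zeta\in\g\mid[\zeta,\g]\subseteq V\} \]
contains $\xi$ and $\eta$. It is a Lie subalgebra, because
$[[\zeta,\zeta'],\tau]=[\zeta,[\zeta',\tau]]-[\zeta',[\zeta,\tau]]$. By
Definition~\ref{def.potential}(a), the images under $\rho$ of the elements
\eqref{e.list} are iterated brackets of $\xi$ and $\eta$, so they lie in
$\mathfrak{h}$. Lemma~\ref{lem.transfer}, applied to these elements, shows
that $[\g,\g]\subseteq V$. The opposite inclusion is clear.
\end{proof}

\begin{corollary}
\label{cor.vec}
There are $\xi,\eta\in\Ve(X)$ with $\Ve(X)=[\xi,\Ve(X)]+[\eta,\Ve(X)]$.
\end{corollary}

\begin{proof}
The Lie algebra $\Ve(X)$ is simple \cite{Jo}, \cite[Proposition 1]{Si}, so
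it equals its derived algebra. Now apply Theorem~\ref{thm.main} to
Example~\ref{ex.W}.
\end{proof}

\begin{corollary}
\label{cor.cartan}
Each of the Lie algebras listed in Theorem~\ref{thm0.2} has width at most
two.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} to Examples~\ref{ex.S}, \ref{ex.H} and
\ref{ex.K}.
\end{proof}

Transitivity by itself gives no bound on the width, as the next example
shows.

\begin{example}
\label{ex.large}
Let $C$ be the complement of $p$ points in $\Aff^1$, let $X=C\times C$
with coordinates $x,y$, and let $\omega=dx\wedge dy$. Let $\g$ be the Lie
algebra of all vector fields preserving $\omega$. It contains $\partial_x$
and $\partial_y$, so it is transitive. We claim that its width is at least
$p/2$.

The map $\xi\mapsto i_\xi\omega$ identifies $\g$ with the space of closed
$1$-forms on $X$. For $\xi,\eta\in\g$ we have
\[ i_{[\xi,\eta]}\omega=-d\bigl(\omega(\xi,\eta)\bigr),\qquad
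i_\xi\omega\wedge i_\eta\omega=\omega(\xi,\eta)\,\omega. \]
So for each $\tau\in[\g,\g]$ there is a function $f$ with
$i_\tau\omega=-df$. Since $\omega$ is exact, the class $c(\tau)$ of
$f\omega$ in algebraic de Rham cohomology depends only on $\tau$. The map
$c$ is linear, and $c([\xi,\eta])$ is the cup product of the classes of
$i_\xi\omega$ and $i_\eta\omega$.

Let $H=\HB^1_{\mathrm{dR}}(C)$, a space of dimension $p$. By the K\"unneth
formula, $\HB^1_{\mathrm{dR}}(X)=H\oplus H$ and
$\HB^2_{\mathrm{dR}}(X)=H\otimes H$, and the cup product of $(u_1,u_2)$
and $(v_1,v_2)$ is $u_1\otimes v_2-v_1\otimes u_2$. Hence $c$ is
surjective, while its value on a single bracket is a tensor of rank at
most two. If $c(\tau)$ has rank $p$, then $\tau$ is not a sum of fewer
than $p/2$ brackets.
\end{example}

\section{Vector fields on curves}
\label{sec4}

In this section we prove Theorem~\ref{thm0.3}. Let $C$ be a smooth
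irreducible affine curve, let $\Cb$ be its smooth projective model, and
let $S=\Cb\setminus C$. We write $g$ for the genus of $\Cb$ and $T$ for
its tangent bundle. Points of the symmetric power $\Sym^m\Cb$ are
identified with effective divisors of degree $m$.

\begin{lemma}
\label{lem.ram}
Let $\xi,\eta\in\Ve(C)$, and suppose that $\tau=[\xi,\eta]$ is nonzero and
has only simple zeros on $C$. Then the rational function $\eta/\xi$
defines a non-constant morphism $\varphi\colon\Cb\to\PP^1$, and the
restriction to $C$ of its ramification divisor is the divisor of zeros of
$\tau$.
\end{lemma}

\begin{proof}
Since $\tau\ne0$, the fields $\xi$ and $\eta$ are linearly independent
over $k$, so $\varphi$ is not constant. A change of basis in $k\xi+k\eta$
multiplies $\tau$ by a nonzero scalar and composes $\varphi$ with an
automorphism of $\PP^1$. Given $x\in C$, we may therefore assume that
$a=\ord_x\xi$ is less than $b=\ord_x\eta$. Then $\varphi$ has ramification
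index $b-a$ at $x$. If $t$ is a local parameter at $x$, then
$[t^a\partial_t,t^b\partial_t]=(b-a)t^{a+b-1}\partial_t$, and so
$\ord_x\tau=a+b-1$. This order is at most one, which forces $a=0$. Hence
the ramification index at $x$ is $\ord_x\tau+1$.
\end{proof}

In general the degree of $\varphi$ is not controlled by $\tau$, because
$\varphi$ may be highly ramified along $S$. It is therefore essential that
neither the hypothesis nor the bound in the next lemma involves this
ramification.

\begin{lemma}
\label{lem.dim}
Let $m$ be a positive integer with $m>4g-4+|S|$, and let
$e=(e_s)_{s\in S}$ be a family of positive integers. Let
$\Sigma_e\subseteq\Sym^mC$ be the set of divisors $Z$ such that
\[ Z+\sum_{s\in S}(e_s-1)\,s \]
is the ramification divisor of some non-constant morphism $\Cb\to\PP^1$.
Then $\Sigma_e$ is constructible, of dimension at most $m-3g$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma_e$ is not empty. The degree $d$ of the
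morphisms in question is determined by the Riemann--Hurwitz formula
\begin{equation}
\label{e.RH}
2d+2g-2=m+\sum_{s\in S}(e_s-1).
\end{equation}
Taking the ramification divisor is a morphism from the scheme
$\Mor_d(\Cb,\PP^1)$ of maps of degree $d$ to $\Sym^{2d+2g-2}\Cb$. So the
maps in question form a locally closed subvariety $M$ of
$\Mor_d(\Cb,\PP^1)$, and $\Sigma_e$ is the image of a morphism
$\psi\colon M\to\Sym^mC$. In particular $\Sigma_e$ is constructible.

Consider the evaluation map $M\to(\PP^1)^S$. Put
$B=\sum_{s\in S}e_s\,s$, viewed as a closed subscheme of $\Cb$. Each
$\varphi\in M$ is constant on the subscheme $e_s\,s$ for every $s$. Hence
all the maps in one fiber of the evaluation map have the same restriction
to $B$. By \cite[Theorem II.1.7]{Ko}, the scheme of morphisms which agree
with $\varphi$ on $B$ has tangent space
$\HB^0(\Cb,\varphi^*T_{\PP^1}(-B))$ at $\varphi$. If $Z=\psi(\varphi)$,
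then
\[ \varphi^*T_{\PP^1}(-B)\cong
T\Bigl(Z+\sum_{s\in S}(e_s-1)\,s-B\Bigr)=T\Bigl(Z-\sum_{s\in S}s\Bigr). \]
This line bundle has degree $m-|S|+2-2g>2g-2$. By the Riemann--Roch
theorem its space of sections has dimension $m-|S|+3-3g$. This bounds the
dimension of each fiber of the evaluation map, so $\dim M\le m+3-3g$.

Finally, $\PGL_2$ acts freely on $M$ by composition, and $\psi$ is
constant on the orbits. Therefore $\dim\Sigma_e\le\dim M-3\le m-3g$.
\end{proof}

\begin{theorem}
\label{thm.curves}
Let $C$ be a smooth irreducible affine curve.
\begin{enumerate}
\item[(a)] \textup{(\cite{MR})} If $g=0$, then $\Ve(C)$ has width one.
\item[(b)] If $g\ge1$, and either $k$ is uncountable or $|S|=1$, then
$\Ve(C)$ has width two.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We include the short argument. Identify $C$ with an open subset of
$\Aff^1$, with coordinate $x$, and let $\tau=f\partial_x$. Choose a
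polynomial $u$ which is invertible on $C$ and such that $u^2f$ is a
polynomial, and choose a polynomial $F$ with $F'=u^2f$. Then
$[u^{-1}\partial_x,\,Fu^{-1}\partial_x]=u^{-2}F'\partial_x=\tau$.

\smallskip
(b) By Corollary~\ref{cor.vec} every vector field on $C$ is a sum of two
brackets, so it suffices to find one which is not a bracket. Put
$m=4g+|S|$. Choose $s_0\in S$ and let
$\mathcal{M}=T((m+2g-2)s_0)$. This line bundle has degree $m\ge2g+1$, so
it is very ample, and its complete linear system is a projective space of
dimension $m-g$ contained in $\Sym^m\Cb$. By Bertini's theorem, the
members of this system which are reduced and disjoint from $S$ form a
dense open subset $U$.

Each $Z\in U$ is the divisor of zeros of a section of $\mathcal{M}$, and
this section restricts to a vector field $\tau_Z$ on $C$. If $\tau_Z$ is a
bracket, then $Z\in\Sigma_e$ for some $e$, by Lemma~\ref{lem.ram}. By
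Lemma~\ref{lem.dim},
\[ \dim\Sigma_e\le m-3g<m-g=\dim U, \]
so each $U\cap\Sigma_e$ lies in a proper closed subset of $U$.

There are only countably many families $e$. If $k$ is uncountable, it
follows that the sets $\Sigma_e$ do not cover $U$. If $S=\{s_0\}$, then
$e_{s_0}\le d$ and \eqref{e.RH} give $e_{s_0}\le d\le m+1-2g$. In this
case only finitely many $\Sigma_e$ are nonempty, and again they do not
cover $U$. For any $Z\in U$ outside their union, $\tau_Z$ is not a
bracket.
\end{proof}

\end{document}
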